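\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{All solutions of the six-term equation,\\
and a discrete Lovelock theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ol{\overline}
\def\R{\mathbb R}
\def\sm{\setminus}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Korepanov's six-term equation gives weights for Euclidean simplices whose
product, multiplied by a delta function of the discrete curvature,
survives the Pachner move $3\to3$. We find all continuous positive weights
with this property. Up to factors that reduce to edge and vertex terms on
a flat manifold, the only freedom is a cosmological constant. We also give
an exact form of the equation at finite curvature, and prove that no local
weights carry it to the next order. The classification is the lowest case
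of a theorem valid in every dimension and to every order in curvature:
invariance to order $m$ under a single type of move forces the leading
term of a local action to be the $m$th Lipschitz--Killing curvature, up to
terms that this move does not affect.
\end{abstract}

\bigskip
{\leftskip.3\textwidth \it
When you have eliminated the impossible, whatever remains, however
improbable, must be the truth. \\[\smallskipamount] \null\hfill
Arthur Conan Doyle

}

\section{Introduction}

This note starts from Korepanov's formula~\cite{K}
\be
\frac{S_{ABC}\,\delta(\omega_{ABC})}{V_{\ol D}V_{\ol E}V_{\ol F}}=
\frac{S_{DEF}\,\delta(\omega_{DEF})}{V_{\ol A}V_{\ol B}V_{\ol C}} .
\label{six}
\ee
Here $V_{\ol A}$ is the hypervolume of the 4-simplex $BCDEF$, and $S$ and
$\omega$ are the area of a triangle and the defect angle at it. The two
sides belong to the two clusters exchanged by the move $3\to3$. It was
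suggested in~\cite{K} that such formulas may help to select a measure in
Regge calculus.

The formula later led to an invariant of four-manifolds~\cite{K123} and to
a state sum for the Euclidean 2-group~\cite{BF}. Dittrich and
Steinhaus~\cite{DS} used the moves to constrain the Regge measure, and
found that the Regge action is not invariant under $3\to3$ in the presence
of curvature. The Hessian of this action contains a non-local
factor~\cite{DKS}, and is known for the moves in all
dimensions~\cite{BD}. These papers work with a given weight or a given
action. The closest uniqueness result known to us is due to Washburn and
Allahyarov~\cite{WA}. Among actions that weight each defect angle by a
function of the area, they single out Regge's by requiring that the flat
Kuhn lattice remain a solution when its vertices are displaced.

We take the weights themselves as unknowns, allowing an arbitrary
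continuous function on the simplices of each dimension. Our main result,
Theorem~\ref{main}, determines which of the resulting actions are invariant
to a prescribed order in curvature, in any dimension $n\ge2$. It is a
discrete counterpart of Lovelock's theorem~\cite{Lov}. In four dimensions,
the move $3\to3$ alone selects the volume at order zero, the Regge action
at order one, and the Euler characteristic at order two. The case of order
zero gives the general solution of the six-term equation
(Theorem~\ref{general}). We also extend (\ref{six}) to finite curvatures
(Theorem~\ref{finite}) and show that the extension cannot be made local
(Theorem~\ref{nogo}).

\section{Derivation of the formulas}

\subsection{Moves and local actions}

Fix $n\ge2$ and a set $N$ of $n+2$ vertices, with lengths $l_{ik}$ that
make every proper subset of $N$ a nondegenerate Euclidean simplex. Put
$\ol i=N\sm\{i\}$. The volume of a $d$-simplex $\tau$ is $V_\tau$ (it is 1
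for a vertex), and $v_\tau=d!\,V_\tau$. The Cayley--Menger polynomial
$Q=v_N^2$ may have either sign.

A {\em flat configuration\/} consists of $n+2$ points $x_i\in\R^n$ in
general position. They satisfy
$$
\sum\lambda_i=0,\qquad \sum\lambda_ix_i=0,\qquad \lambda_i=\pm v_{\ol i}.
$$
Let $I=\{i:\lambda_i>0\}$ and $J=\{i:\lambda_i<0\}$. The $n$-simplices
containing $J$ triangulate the convex hull, and so do those containing $I$.
A {\em move\/} exchanges these two clusters. Its {\em rank\/} is
$\min(|I|,|J|)$. The {\em middle move\/} is the one of the largest rank,
$\lfloor n/2\rfloor+1$. It is $2\to3$ for $n=3$ and $3\to3$ for $n=4$.
We write $\lambda_\tau=\prod_{i\in\tau}\lambda_i$.

Choose $a\in N$. All lengths close to those of a flat configuration have
the form
\be
l_{ik}^2=|x_i-x_k|^2,\qquad l_{ai}^2=|x_a-x_i|^2+\eta\qquad(i,k\ne a),
\label{eta}
\ee
with $x$ a nearby flat configuration and $\eta$ small. Indeed, once the
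simplex $\ol a$ is placed in $\R^n$, the differences $l_{ai}^2-l_{ak}^2$
determine $x_a$. For $\eta>0$, formula (\ref{eta}) means that $a$ is lifted
to the height $\sqrt\eta$ in $\R^{n+1}$. Hence $Q=\lambda_a^2\eta$, and
this polynomial identity holds for both signs of~$\eta$. Here and below the
$\lambda_i$ are those of~$x$.

A {\em local action\/} is a sum $\sum_\sigma f(\sigma)$ over the simplices
of all dimensions in a triangulation. The function $f$ is continuous on
nondegenerate Euclidean simplices and depends only on their congruence
class. Nothing is assumed about its behaviour near degenerate simplices.
The difference between the actions of the two clusters is
\be
\Delta f=\sum_{J\subset\sigma\subsetneq N}f(\sigma)-
\sum_{I\subset\sigma\subsetneq N}f(\sigma).
\label{Delta}
\ee
We call $f$ {\em invariant to order $m$\/} under a class of moves if
$\Delta f=o(|Q|^m)$ at every flat configuration of that class. That is, for
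each $\varepsilon>0$ we have $|\Delta f|\le\varepsilon|Q|^m$ in some
neighbourhood of the configuration. For $m=0$ this just says that
$\Delta f=0$ on flat configurations.

\subsection{Finite curvatures}

Let $N\sm\tau=\{a,b,c\}$. Let $\theta_a,\theta_b,\theta_c$ be the dihedral
angles at $\tau$ in $\ol a,\ol b,\ol c$, and let
$\omega_\tau=2\pi-\theta_a-\theta_b-\theta_c$. The lengths define a
symmetric bilinear form on $\R^{n+1}$, possibly indefinite. Project
$a,b,c$ orthogonally along $\tau$, obtaining vectors $y_a,y_b,y_c$. Their
Gram determinant is $Q/v_\tau^2$, and
$$
|y_a|=\frac{v_{\tau\cup a}}{v_\tau},\qquad
\sin\theta_a=\frac{v_{\ol a}\,v_\tau}{v_{\tau\cup b}\,v_{\tau\cup c}},
\qquad\mbox{etc.}
$$
The Gram determinant of the corresponding unit vectors is therefore
$$
\frac{Q\,v_\tau^4}{(v_{\tau\cup a}v_{\tau\cup b}v_{\tau\cup c})^2}
=1-\sum\cos^2\theta_i+2\prod\cos\theta_i
=4\sin s\,\prod\sin(s-\theta_i),
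$$
where $s=\frac12\sum\theta_i=\pi-\omega_\tau/2$. Dividing by
$2\prod\sin\theta_i$, we get
\be
\Omega_\tau:=2\sin\frac{\omega_\tau}2
\prod_{i=a,b,c}\frac{\sin(\theta_i+\omega_\tau/2)}{\sin\theta_i}
=\frac{Q\,v_\tau}{2\,v_{\ol a}v_{\ol b}v_{\ol c}} .
\label{Omega}
\ee
For $n=4$, we apply this to two complementary triangles and eliminate $Q$.

\begin{theorem}\label{finite}
For any fifteen lengths for which the six 4-simplices are nondegenerate and
Euclidean,
\be
\frac{\Omega_{ABC}\,V_{\ol D}V_{\ol E}V_{\ol F}}{S_{ABC}}=
\frac{\Omega_{DEF}\,V_{\ol A}V_{\ol B}V_{\ol C}}{S_{DEF}} .
\label{exact}
\ee
\end{theorem}

Near a flat configuration in which the three simplices surround $\tau$,
\be
\Omega_\tau=\omega_\tau\Bigl(1+\frac{\omega_\tau}2\sum\cot\theta_i
+O(\omega_\tau^2)\Bigr).
\label{cot}
\ee
So (\ref{six}) is the first-order part of (\ref{exact}), and orders in $Q$
are the same as orders in the defect angle.

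\subsection{The change of an arbitrary action}

Let $\beta(\tau,\sigma)$ and $\gamma(\tau,\sigma)$ be the internal and
external solid angles of $\sigma$ at its face $\tau$. The full angle is
normalized to 1, and $\beta(\sigma,\sigma)=\gamma(\sigma,\sigma)=1$.
McMullen's angle-sum relations~\cite{McM} state that the transformations
\be
h(\tau)=\sum_{\rho\subset\tau}\beta(\rho,\tau)f(\rho),\qquad
f(\sigma)=\sum_{\tau\subset\sigma}(-1)^{|\sigma|-|\tau|}
\gamma(\tau,\sigma)h(\tau)
\label{fh}
\ee
are mutually inverse. We may thus describe an action by the continuous
function $h$:
\be
\sum_\sigma f(\sigma)=\sum_\tau h(\tau)K_\tau,\qquad
K_\tau=\sum_{\sigma\supset\tau}(-1)^{|\sigma|-|\tau|}\gamma(\tau,\sigma).
\label{K}
\ee
The $K_\tau$ are the curvatures of Cheeger, M\"uller and
Schrader~\cite{CMS}. On a closed manifold, $K_\tau=\omega_\tau/2\pi$ in
codimension two.

Denote by $h_j$ the restriction of $h$ to simplices of dimension $n-2j$.
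The {\em Lipschitz--Killing\/}, or {\em Lovelock}, action $L_j$ has
$h_j(\tau)=V_\tau$, and $h=0$ in all other dimensions. Thus $L_0$ is the
volume and $2\pi L_1$ is the Regge action. For even $n$, the action
$L_{n/2}$ is the Euler characteristic, because the external angles at the
vertices of a simplex add up to~1.

Substituting (\ref{fh}) in (\ref{Delta}) gives
$\Delta f=\sum_\tau h(\tau)\kappa_\tau$, where
$$
\kappa_\tau=\Bigl(\sum_{\tau\cup J\subset\sigma\subsetneq N}-
\sum_{\tau\cup I\subset\sigma\subsetneq N}\Bigr)
(-1)^{|\sigma|-|\tau|}\gamma(\tau,\sigma).
$$
Suppose first that $Q>0$, so that $N$ is a simplex in $\R^{n+1}$. We may
then include $\sigma=N$ in both sums. Project the vertices $i\notin\tau$
along $\tau$ to vectors $y_i\in\tau^\perp$, and let $\xi$ be a standard
Gaussian vector in $\tau^\perp$. As in Banchoff's description of polyhedral
curvature~\cite{Ban}, $\gamma(\tau,\sigma)$ is the probability that
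$\xi\cdot y_i<0$ for all $i\in\sigma\sm\tau$. By inclusion and exclusion,
the first sum is $(-1)^{|J\sm\tau|}P_\tau$, where $P_\tau$ is the
probability that
$$
\lambda_i\,\xi\cdot y_i>0\quad\mbox{for all } i\notin\tau .
$$
Replacing $\xi$ by $-\xi$ shows that the second sum is
$(-1)^{|I\sm\tau|}P_\tau$. Therefore $\kappa_\tau=0$ if $n-\dim\tau$ is
odd, and
\be
\kappa_\tau=2(-1)^{|J\sm\tau|}P_\tau\qquad\mbox{if }\dim\tau=n-2j .
\label{kP}
\ee

Let $b_i$ be the barycentric coordinates in $N$. The gradients
$\nabla b_i$, $i\notin\tau$, form the basis of $\tau^\perp$ dual to the
$y_i$. So $P_\tau$ is the solid angle spanned by the $2j+1$ unit vectors
$u_i$ in the directions $\lambda_i\nabla b_i$, $i\notin\tau$. We have
$|\nabla b_i|=v_{\ol i}/\sqrt Q$, and the $y_i$ span a parallelepiped of
volume $\sqrt Q/v_\tau$. Hence the $u_i$ span one of volume
$Q^jv_\tau/\prod_{i\notin\tau}v_{\ol i}$, and
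$$
P_\tau=\frac{Q^jv_\tau}{|S^{2j}|\prod_{i\notin\tau}v_{\ol i}}
\int\Bigl|\sum s_iu_i\Bigr|^{-2j-1}ds .
$$
The integral is over $s_i\ge0$, $\sum s_i=1$, with total measure $1/(2j)!$.

In the position (\ref{eta}), all facets of $N$ have slopes $O(\sqrt Q)$.
A vertical shift by $\lambda_a\sqrt\eta$ adds $\lambda_i$ to $b_i$, so all
the $u_i$ point to the same side of $\R^n$. It follows that
$u_i\cdot u_k=1+O(Q)$, locally uniformly in $x$. Since
$|S^{2j}|=2\,j!\,(4\pi)^j/(2j)!$, formula (\ref{kP}) becomes
\be
\kappa_\tau=\frac1{j!}\Bigl(\frac Q{4\pi}\Bigr)^{j}\,
\frac{\lambda_\tau v_\tau}{\lambda_N}\,\bigl(1+O(Q)\bigr),
\qquad\dim\tau=n-2j .
\label{kappa}
\ee
Each $\kappa_\tau$ is real-analytic in $(x,\eta)$ near $\eta=0$, since it
involves only the angles of nondegenerate faces. So (\ref{kappa}), and the
vanishing in odd codimension, hold for $Q\le0$ as well.

\subsection{The change of a Lovelock action}

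Put $d=n-2j$. Formula (\ref{kappa}) suggests that $\Delta L_j$ has order
$Q^j$, but the leading terms cancel. To find the true order, introduce the
matrix
$$
M=\sum_{i\in N}\lambda_i\,x_ix_i^{\rm T},
$$
which does not depend on the origin. Let $e_k(M)$ be the sum of its
principal $k\times k$ minors, with $e_0=1$ and $e_{-1}=0$.

For $\eta>0$, put $X_i=(1,x_i,z_i)$, where $z_a=\sqrt\eta$ and the other
$z_i$ vanish. Then $v_\tau^2$ is the sum of the squares of those maximal
minors of $(X_i)_{i\in\tau}$ that involve the first coordinate. By the
Cauchy--Binet formula, $\sum_{\dim\tau=d}\lambda_\tau v_\tau^2$ is the sum
of the principal $(d+1)\times(d+1)$ minors of
$\sum\lambda_iX_iX_i^{\rm T}$ that involve the first coordinate. The first
row of this symmetric matrix is $(0,\dots,0,\lambda_a\sqrt\eta)$. Hence
\be
\sum_{\dim\tau=d}\lambda_\tau v_\tau^2=-Q\,e_{d-1}(M),
\label{CB}
\ee
and this polynomial identity holds for all $\eta$.

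We also need the identity of~\cite{CMS}
\be
\sum_{\tau\subset\sigma,\ \dim\tau=d}V_\tau\,{\rm d}\gamma(\tau,\sigma)=0 .
\label{Sch}
\ee
Here is its short proof. Schl\"afli's formula for the normal cone gives
${\rm d}\gamma(\tau,\sigma)=-\frac1{2\pi}\sum_\rho
\gamma(\rho,\sigma)\,{\rm d}\theta(\tau,\rho)$. The sum is over
$\tau\subset\rho\subset\sigma$ with $\dim\rho=d+2$, and $\theta$ is the
dihedral angle. The Euclidean Schl\"afli formula in each $\rho$ then gives
(\ref{Sch}).

By (\ref{Sch}), $\sum V_\tau\,{\rm d}\kappa_\tau=0$. Let us vary $\eta$
with $x$ fixed, and use (\ref{kappa}) and (\ref{CB}):
$$
\frac{{\rm d}\,\Delta L_j}{{\rm d}Q}
=\sum_{\dim\tau=d}\kappa_\tau\frac{{\rm d}V_\tau}{{\rm d}Q}
=-\frac1{j!}\Bigl(\frac Q{4\pi}\Bigr)^j
\frac{e_{d-1}(M)}{2\,d!\,\lambda_N}+O(Q^{j+1}).
$$
At $Q=0$ we have $\Delta L_j=0$. This follows from (\ref{kappa}) if $j>0$,
and from $\sum\lambda_i=0$ if $j=0$. Integration gives the required
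formula.

\begin{theorem}\label{LK}
For every move and every $j$ with $d=n-2j\ge1$,
\be
\Delta L_j=-\frac{2\pi}{d!\,(j+1)!}\Bigl(\frac Q{4\pi}\Bigr)^{j+1}
\frac{e_{d-1}(M)}{\lambda_N}+O(Q^{j+2}).
\label{DL}
\ee
\end{theorem}

For $d=0$ we have $\Delta L_j=0$ exactly, since both clusters are balls and
$L_j$ is the Euler characteristic.

\section{Derivation of the general solution}

\subsection{Functions that are additive under all flat moves}

Let $d\ge1$, and let $\varphi$ be a continuous function of the congruence
class of a nondegenerate $d$-simplex. Suppose that
\be
\sum_i\sgn(\lambda_i)\,\varphi(\ol i)=0
\label{add}
\ee
for any $d+2$ points in general position in $\R^d$. We show that $\varphi$
is proportional to the volume. For measurable simple valuations on
polytopes, this conclusion is a theorem of Knoerr~\cite{Kn}. We are given
additivity only for generic subdivisions, so we argue directly. Averaging
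of a cone identity is also used by Wang and Wu~\cite{WW}, and the smoothing
in Step~4 is the usual van Est device.

Let $H$ be a proper affine subspace of $\R^d$. It may be empty, in which
case $\dim H=-1$. Put $k=d-\dim H$. Call a tuple of points of $\R^d\sm H$
{\em independent\/} if each point increases the dimension of the affine
span of $H$ and the preceding points. An {\em $H$-cocycle\/} is an
alternating function $c$ of $k$ points of $\R^d\sm H$ such that:
\begin{itemize}
\item $c$ vanishes on dependent tuples and is continuous on independent
ones;
\item an isometry $g$ fixing $H$ pointwise multiplies $c$ by $\det g$;
\item $\partial c(y_0,\dots,y_k):=\sum(-1)^ic(y_0,\dots,\widehat{y_i},
\dots,y_k)$ vanishes whenever every $k$ of the points are independent.
\end{itemize}
By (\ref{add}), the product of $\varphi$ and the orientation sign is an
$H$-cocycle with $H$ empty. We prove by induction on $k$ that $c=0$ for
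nonempty $H$, and that $c$ is a multiple of the oriented volume for empty
$H$.

\medskip
{\em Step 1: $\partial c=0$ on all tuples.} If the tuple and $H$ do not
span $\R^d$, every term is zero. Otherwise write the tuple as $(B,Y)$,
where $B$ is its unique minimal dependent subtuple. If $Y$ is empty, the
claim is our hypothesis. If not, let $H'$ be the span of $H$ and $B$. It is
nonempty and has codimension $|Y|$, and $|Y|<k$ because $|B|\ge2$. For
tuples $Y'$ of $|Y|$ points outside $H'$, put
$$
c'(Y')=\partial c(B,Y')=\sum_{b\in B}\pm c(B\sm b,Y').
$$
This function is alternating and has the first two properties of an
$H'$-cocycle. From $\partial\partial c=0$ we get, for tuples $Y''$ of
$|Y|+1$ points,
$$
\partial c'(Y'')=\sum_{b\in B}\pm\partial c(B\sm b,Y'').
$$
The right-hand side vanishes for generic $Y''$, since each $B\sm b$ is
independent. By continuity, $c'$ has the third property too. The induction
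hypothesis gives $c'=0$.

\medskip
{\em Step 2: $c$ is bounded on tuples taken from a compact subset of
$\R^d\sm H$.} Let $Y$ be such a tuple, and suppose it is independent. For
every nonempty $U\subset Y$, choose a point $z_U$ in the span of $H$ and
$U$, as follows. If $U=\{y\}$, take $z_U=y$. Otherwise take $z_U$ within
distance 1 of a point of $U$, and at distance at least $\varepsilon$ from
the span of $H$ and $U\sm y$ for every $y\in U$. This is possible with
$\varepsilon>0$ depending only on $d$, because $d+1$ thin slabs cannot
cover a unit ball.

Use Step~1 to insert $z_Y$, then the $z_U$ with $|U|=k-1$, and so on. Terms
containing both $U$ and $z_U$ vanish, and we are left with
$$
c(Y)=\sum_{U_1\subset\dots\subset U_k=Y,\ |U_i|=i}
\pm c(z_{U_1},\dots,z_{U_k}).
$$
In each tuple on the right, the first point lies in the given compact set.
Each later point is at distance at least $\varepsilon$ from the span of $H$
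and its predecessors. So these $k!$ tuples stay in a fixed compact set of
independent tuples, on which $c$ is bounded.

\medskip
{\em Step 3: nonempty $H$.} Step~1 gives
$c(Y)=\sum_{y\in Y}\pm c(z,Y\sm y)$. Average this over the unit sphere of
points $z$ in a normal space to $H$, centred on $H$. Step~2 makes this
legitimate. Reflection in a hyperplane containing $H$ and $Y\sm y$
preserves the sphere and changes the sign of $c(z,Y\sm y)$. So every term
averages to zero, and $c=0$.

\medskip
{\em Step 4: empty $H$.} Now $Y=(y_0,\dots,y_d)$, and
$$
c(Y)=c(z,y_1,\dots,y_d)+\sum_{i\ge1}\pm c(z,Y\sm y_i).
$$
Average over $z$ with a smooth, compactly supported radial density centred
at $y_0$. The terms with $i\ge1$ disappear by reflection, because
$Y\sm y_i$ lies in a hyperplane through $y_0$. Thus $c$ equals its
mollification in $y_0$, and likewise in every other variable. It is
therefore smooth on all of $(\R^d)^{d+1}$.

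The function $c(0,y_1,\dots,y_d)$ vanishes when any $y_i$ is zero. So it is
a multilinear form plus $O(\max|y_i|^{d+1})$. The form is alternating, so
after subtracting a multiple of the oriented volume we may assume that
$c=O({\rm diam}^{d+1})$. By Step~1, $c$ is additive under subdivisions,
because a simplex and its subdivision differ, as chains, by a boundary and
by degenerate simplices lying in the facets. The edgewise subdivision cuts
a simplex into $p^d$ simplices of diameter $O(1/p)$. Letting $p\to\infty$
gives $c=0$. We have proved the following.

\begin{lemma}\label{vol}
A continuous solution of {\rm(\ref{add})} is a constant multiple of the
volume.
\end{lemma}

\subsection{From the middle move to all moves}

Let $1\le r\le\lfloor n/2\rfloor$, and suppose that $f$ is invariant to
order $m$ under all moves of rank greater than $r$. We examine a move with
$|J|=r$, so that $|I|\ge r+2$. The tool is the cycle of moves on $n+3$
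points, which is the boundary of their secondary polygon~\cite{GKZ}.

Fix $a\in I$, and order $N$ as follows: first $a$, then another element of
$I$, then $r$ pairs each consisting of an element of $J$ followed by an
element of $I$, and then the rest of $I$. Choose numbers $s_i$, strictly
increasing in this order, with $\sum\lambda_is_i=-1$. To do so, take $s_a$
very negative and rescale. Add the point $x_*=-\sum\lambda_is_ix_i$.

The affine dependences among the $n+3$ points are spanned by the two
coordinates of the plane vectors
$$
g_i=(\lambda_i,\lambda_is_i)\quad(i\in N),\qquad g_*=(0,1).
$$
No two of these vectors are parallel. So omitting any point $k$ leaves a
flat configuration, with dependence $i\mapsto\det(g_k,g_i)$. Let $I_k$ and
$J_k$ be its positive and negative parts, and let $\Delta_kf$ be the
corresponding expression (\ref{Delta}). For any lengths on the $n+3$
vertices,
\be
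\sum_k\Delta_kf=0 .
\label{cycle}
\ee
To see this, take a simplex $\sigma$ and consider the vectors $g_i$ with
$i\notin\sigma$. There are at least two of them. The term $f(\sigma)$
enters $\Delta_kf$ precisely when $g_k$ is one of these vectors and all the
others lie on one side of it. The side determines the sign. If the vectors
lie in an open half-plane, this happens once with each sign. Otherwise it
never happens.

Now we identify the moves in (\ref{cycle}). For $k=*$, we get the original
move with $I$ and $J$ interchanged. For $k=a$, we get the move for the
configuration $x'$ in which $x_*$ replaces $x_a$, with $J_a=J$. For any
other $k$, one of the two parts consists of the elements of $I$ before $k$
and the elements of $J$ after $k$. With our ordering, this part has between
$r+1$ and $n+1-r$ elements. So all these other moves have rank greater
than~$r$.

Keep $x_*$ fixed and let $x$ vary slightly, which does not change the
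partitions. Use the lengths (\ref{eta}) for all $n+3$ points, so that
$l_{a*}^2=|x_a-x_*|^2+\eta$. All the Cayley--Menger polynomials involved
are $O(\eta)$. Thus (\ref{cycle}) gives
\be
\Delta f(x,\eta)=\Delta f(x',0)+o(|\eta|^m),
\label{xx}
\ee
with exact equality when $\eta=0$. Since $x'$ does not contain $x_a$, the
function $\Delta f(x,0)$ is locally independent of $x_a$. This holds for
every $a\in I$.

When the points of $J$ are fixed, the admissible positions of the points of
$I$ form two connected components. Indeed, $\ol a$ is any nondegenerate
$n$-simplex extending $J$, with either orientation. The point $x_a$ then
ranges over the convex region where its barycentric coordinates have the
prescribed signs. A reflection fixing $J$ exchanges the two components and
preserves $\Delta f$. Hence $\Delta f(x,0)=\psi(J)$, where $\psi$ is a
continuous function of the congruence class of the simplex $J$.

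By (\ref{xx}), $\Delta f=\psi(J)+o(|Q|^m)$. Subtract $\psi$ from $f$ on
simplices of dimension $r-1$. This removes the term $\psi(J)$ and does not
affect the moves of higher rank. We repeat the procedure for
$r=\lfloor n/2\rfloor,\dots,1$.

The total correction is unique. For suppose that a function supported in
dimensions below $\lfloor n/2\rfloor$ is invariant under all flat moves. If
it were nonzero, let $r-1$ be the highest dimension where this happens. Its
change under a move with $|J|=r$ is its value on $J$, which must then be
zero, a contradiction.

\begin{lemma}\label{middle}
Let $f$ be invariant to order $m$ under the middle move. Its values on
simplices of dimension less than $\lfloor n/2\rfloor$ can be changed, in
exactly one way, so that it becomes invariant to order $m$ under all moves.
\end{lemma}

\subsection{The classification}

Let $f$ be invariant to order $m$ under all moves. We show, by induction on
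$j=0,\dots,\min(m,\lceil n/2\rceil)$, that
\be
h_i=0\ \mbox{ for } i<j,\qquad\mbox{and}\qquad
h_j=\alpha_jV\ \mbox{ if }2j\le n,
\label{ind}
\ee
where $\alpha_j$ is a constant. Assume this for $j-1$, taking
$\alpha_{-1}=0$ at the start, and put $d=n-2j\ge-1$. Divide $\Delta f$ by
$Q^j$ and let $\eta\to0$. By (\ref{kappa}) and (\ref{DL}), every flat
configuration satisfies
\be
\sum_{\dim\tau=d}\lambda_\tau v_\tau\,h_j(\tau)=
\frac{2\pi\,\alpha_{j-1}}{(d+2)!}\;e_{d+1}(M).
\label{key}
\ee
For $d=-1$ the sum is empty. For $d=0$ the function $h_j$ is a constant, so
it already has the required form.

Let $d\ge1$. Take a set $Z$ of $d+2$ points in general position in
$\R^d\subset\R^n$. Add $n-d$ further points so that all the points together
span $\R^n$. This configuration is a limit of flat ones. Its only affine
dependence is the one in $Z$, so all its $d$-simplices are nondegenerate,
and (\ref{key}) holds for it by continuity.

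In this limit, $\lambda_i=0$ outside $Z$, while $|\lambda_i|$ is
proportional to $v_{Z\sm i}$ for $i\in Z$. The matrix $M$ has rank at most
$d$, so $e_{d+1}(M)=0$. Equation (\ref{key}) reduces to
$$
\sum_{i\in Z}\sgn(\lambda_i)\,h_j(Z\sm i)=0 .
$$
Lemma~\ref{vol} now gives $h_j=\alpha_jV$.

In all cases, then, the left-hand side of (\ref{key}) vanishes on every
flat configuration, by (\ref{CB}) with $Q=0$. Take a configuration with
$|J|=1$ and put the origin at the point of $J$. Then $M$ is positive
definite, so $e_{d+1}(M)>0$ if $j\ge1$. Hence $\alpha_{j-1}=0$, which
completes the induction.

Conversely, by (\ref{kappa}) the functions $h_j$ with $j>m$ contribute only
$O(Q^{m+1})$ to $\Delta f$. By (\ref{DL}), so does a multiple of $L_m$. The
values of $h$ in odd codimension contribute nothing. For even $n$ the
constant $h_{n/2}$ contributes nothing either. Finally, the values of $f$
in dimensions below $\lfloor n/2\rfloor$ do not enter the middle move.
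Together with Lemma~\ref{middle}, this proves our main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge0$, and let $f$ be a continuous local action, with $h$
defined by {\rm(\ref{fh})}.

{\rm(a)} The action $f$ is invariant to order $m$ under all moves if and
only if $h_j=0$ for all $j<\min(m,n/2)$ and, when $m<n/2$, the function
$h_m$ is a constant multiple of the volume.

{\rm(b)} The action $f$ is invariant to order $m$ under the middle move if
and only if it can be brought to the form {\rm(a)} by changing its values
on simplices of dimension less than $\lfloor n/2\rfloor$. This change is
unique.
\end{theorem}

\subsection{Back to four dimensions}

Let $n=4$, $J=ABC$ and $I=DEF$. Let $w$ be a continuous positive function
on triangles, tetrahedra and 4-simplices. The six-term equation for $w$ is
\be
\delta(\omega_{ABC})\prod_{ABC\subset\sigma\subsetneq N}w(\sigma)=
\delta(\omega_{DEF})\prod_{DEF\subset\sigma\subsetneq N}w(\sigma),
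\label{sixw}
\ee
required near every flat configuration of type $3\to3$. Korepanov's
solution $w_0$ equals $S$ on triangles, 1 on tetrahedra, and $1/V$ on
4-simplices.

Put $f=\log(w/w_0)$. Comparing (\ref{sixw}) with (\ref{six}), we see that
(\ref{sixw}) says exactly that $f$ is invariant to order zero. The values
of $f$ on edges and vertices are at our disposal. By Theorem~\ref{main},
the equation holds if and only if they can be chosen so that
$h_0=\Lambda V$. With (\ref{fh}), this gives the general solution.

\begin{theorem}\label{general}
The continuous positive solutions of {\rm(\ref{sixw})} are exactly the
following. Take a constant $\Lambda$ and a continuous function $f$ on
simplices of dimension at most three. Put $w=Se^f$ on triangles, $w=e^f$ on
tetrahedra, and
\be
w(\sigma)=\frac1{V_\sigma}\exp\Bigl(\Lambda V_\sigma-
\sum_{\rho\subsetneq\sigma}\beta(\rho,\sigma)f(\rho)\Bigr)
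\label{sol}
\ee
on 4-simplices.
\end{theorem}

On a closed flat manifold, the angles $\beta$ around each face add up to 1.
So the product of all the weights is Korepanov's product, multiplied by
$e^{\Lambda\,{\rm Vol}}$ and by the factors $e^{-f}$ of the edges and
vertices.

It remains to ask whether some other local weight could absorb the factors
$\sin(\theta_i+\omega/2)/\sin\theta_i$ in (\ref{exact}), at least to first
order. Suppose that, near every flat configuration of type $3\to3$,
\be
\frac{\omega_{ABC}}{\omega_{DEF}}=
\frac{\prod_{ABC\subset\sigma\subsetneq N}w(\sigma)}
{\prod_{DEF\subset\sigma\subsetneq N}w(\sigma)}\,\bigl(1+o(Q)\bigr).
\label{next}
\ee
Again put $f=\log(w/w_0)$. Let $\theta_i$ and $\theta_i'$ be the dihedral
angles at $ABC$ and $DEF$. From (\ref{Omega}), (\ref{exact}) and
(\ref{cot}),
$$
\lim_{\eta\to0}\frac{|\lambda_N|\,\Delta f}Q=
\frac14\Bigl(v_{DEF}|\lambda_{DEF}|\sum\cot\theta_i'
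-v_{ABC}|\lambda_{ABC}|\sum\cot\theta_i\Bigr).
$$
Also, $f$ is invariant to order zero, so we may assume $h_0=\Lambda V$.
Since $\lambda_N<0$, formulas (\ref{kappa}) and (\ref{DL}) show that the
same limit equals
$$
\frac\Lambda{48}\,e_3(M)-\frac1{4\pi}\sum_{\dim\tau=2}
\lambda_\tau v_\tau h_1(\tau).
$$

Let the flat configuration tend to one in which the segment $EF$ crosses
the interior of the triangle $ABC$, while the five 4-simplices other than
$\ol D$ remain nondegenerate. All triangles remain nondegenerate, so the
second expression stays bounded. In the first expression, the angle at
$ABC$ in $\ol D$ tends to $\pi$, and the other five angles stay away from 0
and $\pi$. So the first expression is unbounded. This is a contradiction.

\begin{theorem}\label{nogo}
No continuous positive weight $w$ satisfies {\rm(\ref{next})}.
\end{theorem}

\section{Remarks}

\noindent {\bf 1.}\quad
Let us spell out Theorem~\ref{main} for closed triangulated four-manifolds.
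There $K_\tau=0$ for tetrahedra. For edges, the formula for the area of a
spherical triangle gives $K_\tau=1-\chi({\rm link})/2=0$. So every local
action that is invariant to first order under $3\to3$ equals
$$
\alpha\sum_{\rm triangles}S\,\omega+\alpha'\chi+\alpha''N_0
+\sum_{\rm edges}\psi(l),
$$
where $N_0$ is the number of vertices and $\psi$ is a continuous function.
If it is invariant to second order, it has this form with $\alpha=0$. The
move has no inner edge that could be integrated out. This proves, for all
continuous actions built from single simplices, the expectation stated
in~\cite{DS} that a triangulation-independent action for four-dimensional
gravity cannot be local.
\medskip

\noindent {\bf 2.}\quad
Some cases of (\ref{DL}) are known. The case $j=1$ corresponds to the Regge
Hessians of~\cite{DS,BD}. For $n=4$, its factor
$e_1(M)=\sum\lambda_i|x_i|^2$ vanishes exactly when the six points lie on a
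sphere; this is the non-local factor of~\cite{DKS}. The case $n=2$, $j=0$
is the computation behind Rippa's theorem on Delaunay
triangulations~\cite{Rip}.
\medskip

\noindent {\bf 3.}\quad
Theorem~\ref{general} also holds for nowhere vanishing complex weights,
with complex $\Lambda$ and $f$. The squared lengths of nondegenerate
simplices form a convex set, so $w/w_0$ has a continuous logarithm. This
logarithm is symmetric in the vertices, since it is so at a regular
simplex. Then $\Delta f\in2\pi i\,\mathbb Z$ on the flat configurations of
type $3\to3$, which are connected up to reflection. So $\Delta f$ is
constant. It changes sign when the two triangles are interchanged, and is
therefore zero. Now apply Theorem~\ref{main} to the real and imaginary
parts of~$f$.
\medskip

\noindent {\bf 4.}\quad
Our weights depend on the lengths in one simplex at a time, and the
background is flat and Euclidean. We have not treated weights that depend
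on a whole star of simplices or on extra labels, such as the spins
of~\cite{BF}. Backgrounds of constant nonzero curvature or of Lorentzian
signature are also left open.

\end{document}
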